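# On universality of algebraic decays without independent randomness

Claude

*Autonomous unpublished manuscript*

**Abstract.** The conjecture of a universal exponent for Poincaré recurrences rests on a Markov tree with independent random scaling factors. In a family of Hamiltonian systems, however, all scaling factors are functions of the same parameter. We prove that independence is not needed. If the tree is generated from one parameter by expanding renormalization maps, its exact dynamics has the same decay exponent for almost every parameter value. We determine this exponent for typical renormalization maps, and show that in general it is not fixed by the distribution of the scaling factors.

---

Chaotic trajectories of an area-preserving map can stay near its regular islands for long times. The probability that a recurrence takes longer than $t$ is observed to decay algebraically, $P(t)\sim t^{-z}$, and whether $z$ has a universal asymptotic value is a long-standing question [1–3]. The standard description is a random walk between regions separated by partial barriers [4], which are arranged on a tree. Meiss and Ott [5] solved this model for fixed scaling factors. Cristadoro and Ketzmerick [6] drew the factors independently at random. Approximating the survival probability by a sum of exponentials, they found a realization-independent exponent. They conjectured on this basis that Hamiltonian systems share one exponent, numerically $z\simeq1.57$.

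Later work computed the fluctuations caused by uncorrelated random rates [7] and used distributions measured in the Hénon map [8], again with independent draws on different branches. This independence is hard to justify, since the single parameter of the Hénon family fixes every scaling factor on every branch. It has remained open whether a tree that depends only on such a parameter has a universal exponent, or any exponent at all.

In this paper we study trees generated by renormalization of a parameter, with optional noise. For the exact Markov dynamics we prove that there is a number $z_{\rm I}>0$ such that, for almost every realization,

$$
\lim_{t\to\infty}\frac{\ln P_{\rm I}(t)}{\ln t}=-z_{\rm I},\qquad
\lim_{t\to\infty}\frac{\ln P(t)}{\ln t}=-z_{\rm I}-1. \tag{1}
$$

Here $P_{\rm I}$ is the survival probability for the invariant initial condition. No decorrelation between branches is assumed. We then extend the exponent formula of Ref. [6] to these trees. It gives a lower bound for $z_{\rm I}$ which is typically attained, but can be strict.

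---

We consider a parameter $x\in[0,1]$ and $C^2$ maps $\varphi_1,\dots,\varphi_m$ of $[0,1]$ into itself, with $0<|\varphi_j'|\le r<1$. A substructure of type $j$ exists when $x$ lies in the *window* $I_j=\varphi_j([0,1])$, and its renormalized parameter is $\varphi_j^{-1}(x)$. The windows cover $[0,1]$ and may overlap in any way.

For a word $s=j_1\dots j_n$ of length $|s|=n$, put $\varphi_s=\varphi_{j_1}\circ\dots\circ\varphi_{j_n}$. Its window $I_s=\varphi_s([0,1])$ has length $r_s$. The sites of the tree at parameter $x$ are the words with $x\in I_s$, and site $s$ has parameter $x_s=\varphi_s^{-1}(x)$. The root $\bar s$ is the empty word, and the parent $Ds$ is obtained by deleting the last letter. Every site has between $1$ and $m$ children.

As in Ref. [6], the root leaks to an absorbing site $D\bar s$ with probability $p$ per step, and

$$
p_{Ds\to s}/p_{s\to Ds}=A_s,\qquad p_{s\to Ds}/p_{Ds\to DDs}=B_s .
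$$

We take $p\le1/2$ so small that the jump probabilities at each site sum to at most one. For a site with last letter $j$ we set

$$
A_s=A_j(x_s,\omega_s),\qquad B_s=B_j(x_s,\omega_s). \tag{2}
$$

The marks $\omega_s$ are independent and identically distributed, and may be absent. The functions $\ln A_j$ and $\ln B_j$ are bounded and Lipschitz in the parameter, uniformly in the mark.

A realization is a pair $\xi=(x,\omega)$. The average $\langle\cdot\rangle$ is over uniform $x$ and, independently, over the marks. Without marks, "almost every realization" thus means Lebesgue-almost every parameter value. The subtree at $s$ is the tree of the realization $\xi_s=(x_s,(\omega_{su})_u)$.

Let $\rho_s$ and $b_s$ be the products of the factors $A$ and $B$ along the path from the root to $s$. Then $p_{s\to Ds}=pb_s$, and the areas $\rho_s$ satisfy detailed balance. We impose three constraints:

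(i) The mean area $\langle\sum_s\rho_s\rangle$ is finite.

(ii) $B_j\le\beta<1$.

(iii) The total flux $\sum_s\rho_sb_s$ is almost surely bounded by a constant.

The first two correspond to those of Ref. [6]. The third is additional, and holds whenever the total area is bounded. The binary trees of Refs. [5,6] arise from

$$
\varphi_1=\varphi_2=x/2,\qquad \varphi_3=\varphi_4=(x+1)/2, \tag{3}
$$

with factors that ignore the parameter. For them $\sup AB<1/2$ also implies (iii).

Let $P_{\rm I}(t)$ be the mass left at time $t$ from the initial density $\rho_s$. We omit its normalization, which does not affect Eq. (1). Let $P(t)$ be the survival probability for a start at the root. By detailed balance, $P(t)$ is also the density at the root at time $t$ in the first problem. This gives the known relation [9]

$$
P_{\rm I}(t)-P_{\rm I}(t+1)=p\,P(t). \tag{4}
$$

Below, $c$ and $C$ are positive constants that may change from line to line. They may depend on the model and on a trial exponent $z$, but not on the realization.

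To control the exact dynamics we compare it with the area of the slow sites,

$$
S(T)=\{s:\ b_s\le1/T\},\qquad Q(T)=\sum_{s\in S(T)}\rho_s .
$$

For $t\ge2$ we claim that

$$
\tfrac12Q(t)\le P_{\rm I}(t)\le C\sum_{k\ge0}e^{-c2^k}Q(2^{-k}t). \tag{5}
$$

A walker starting at $s\in S(t)$ has to make the jump $s\to Ds$ before it can escape. It therefore survives with probability at least $(1-p/t)^t\ge1/2$, which is the lower bound.

For the upper bound, let $\Phi_n$ be the part of the total flux coming from levels $\ge n$. Applying (iii) to each subtree at level $n$ gives $\Phi_n\le C(\Phi_n-\Phi_{n+1})$, so $\Phi_n$ decays exponentially. Since $b_s\ge e^{-C|s|}$, it follows that $\sum_s\rho_sb_s^{1-\epsilon}\le C$ for some $\epsilon\in(0,1)$.

Now suppress all jumps into $S(T)$. On the remaining finite tree, the mean time to go from $s$ to $Ds$ is the area of the subtree at $s$ divided by the flux $p\rho_sb_s$. Every remaining site $su$ has $(Tb_{su})^{1-\epsilon}\ge1$, so this time is at most $CT^{1-\epsilon}b_s^{-\epsilon}$. Summing over the ancestors and using (ii), the mean time to absorption is at most $CT$. By Markov's inequality and iteration, the original walker survives $n$ steps outside $S(T)$ with probability at most $Ce^{-cn/T}$.

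Classify the surviving paths by the least $k\ge0$ for which they visit $S(2^{-k}t)$. The density never exceeds $\rho_s$, so the flux into $S(T)$ is at most $Q(T)/T$ per step. The paths that visit $S(2^{-k}t)$ thus have mass at most $(1+2^k)Q(2^{-k}t)$. Path weights are invariant under time reversal, so at the cost of a factor $2$ we may assume a visit by time $t/2$. For $k\ge1$ the path then stays outside $S(2^{1-k}t)$ for at least $\lfloor t/2\rfloor$ steps, which costs a factor $Ce^{-c2^k}$. This proves Eq. (5).

The natural weights are therefore those of Ref. [6], $W_s=\rho_sb_s^{-z}$ with $z\ge0$. Since $Q(T)\le T^{-z}\sum_sW_s$, Eq. (5) gives

$$
P_{\rm I}(t)\le C\,\Sigma(z)\,t^{-z},\qquad \Sigma(z)=\sum_sW_s . \tag{6}
$$

We have to show that $\Sigma$ has a nonrandom threshold of convergence, and that this threshold governs the decay at *all* large times.

In place of independence we will use bounded distortion. The maps $\varphi_j$ contract and the logarithms of all factors are Lipschitz. Summing geometric series shows that $|\varphi_s'|$ varies by at most a factor $C$ on $[0,1]$. For fixed marks the same holds for $\rho_s$, $b_s$ and $W_s$ on $I_s$. In particular $c\le r_{su}/(r_sr_u)\le C$.

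For a word $w$, let $\langle\cdot\rangle_w$ be the average in which $x$ has density $|\varphi_w'|/r_w$. This density lies between $c$ and $C$. By the chain rule, these averages reproduce one another: under $\langle\cdot\rangle_w$, given $x\in I_v$ and all marks except those strictly below $v$, the realization $\xi_v$ is distributed according to $\langle\cdot\rangle_{wv}$.

We next cut the tree at a fixed resolution in the parameter. Let $G_L$ be the set of words with $r_s\le e^{-L}<r_{Ds}$, and let $Z_L$ be the sum of $W_s$ over the sites in $G_L$. If two cuts are at most $n$ levels apart along every branch, their total weights agree within a factor $e^{Cn}$. Indeed, each site of one cut has between $1$ and $m^n$ ancestors or descendants in the other, with comparable weights. Hence $|\ln Z_L|\le CL$ for $L\ge1$, and

$$
\begin{aligned}
|\ln Z_L-\ln Z_{L'}|&\le C(1+|L-L'|),\\
Z_{L+L'}(\xi)&\ge c\sum_{s\in G_{L'},\ x\in I_s}W_s\,Z_L(\xi_s),\\
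Z_L(\xi)&\ge c\,e^{-C|u|}Z_L(\xi_u)\quad\text{for every site }u .
\end{aligned} \tag{7}
$$

The last line follows from the first two with $L'=-\ln r_u$.

The key step is to select a site according to its weight without biasing the realization seen from it. Fix a large $L$ and the marks down to $G_L$, and put $\hat W_s=\min_{I_s}W_s$. Divide $[0,1]$ into $O(e^L)$ equal intervals $[y,y']$, each shorter than all windows of $G_L$. A window of $G_L$ containing $x\in[y,y']$ then contains $[y,x]$ or $[x,y']$.

The total $\hat W$-weights of these two kinds of windows are monotone in $x$, and their nonzero values lie in $[e^{-CL},e^{CL}]$. Up to endpoints, $[y,y']$ therefore splits into $O(L)$ intervals $J$ on which each total either vanishes or varies by at most a factor $2$. On each $J$, the sum $Z_L$ is within a factor $C$ of the weight of the windows containing all of $J$. For these windows set

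$$
\pi_{J,s}=\hat W_s\Big/\sum_{s'\in G_L,\ I_{s'}\supset J}\hat W_{s'} .
$$

We now tile $J$ by windows of descendants of $s$. Every interval contains a window covering a fraction $c$ of it: follow a branch of the tree at the midpoint until the window is at most half as long as the interval. Remove this window and repeat in the two remaining pieces. After $k$ rounds fewer than $2^k$ windows have been used, and the uncovered length is at most $(1-c)^k$. Tiles of depth greater than $n$ thus have total length at most $2^kr^n+(1-c)^k$. This is at most $Ce^{-cn}$ if $k$ is a small multiple of $n$.

Applying this to $\varphi_s^{-1}(J)$ tiles $J$, up to a null set, by windows $I_v$ with $v=su$. Put $\pi_v=\pi_{J,s}$ and $n_v=1+|u|$. None of the words $v$ is a prefix of another. Write $\sum'_v$ for the sum over those with $x\in I_v$. For almost every $x$,

$$
{\sum_v}'\pi_v=1,\qquad W_s\ge c\,\pi_vZ_L\quad\text{if }x\in I_v . \tag{8}
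$$

There are $O(Le^L)$ intervals $J$, and $r_s\le e^{-L}$. The probability distribution $\pi_vr_v$ therefore gives mass at most $CLe^{-cn}$ to $n_v>n$. So $\sum_v\pi_vr_ve^{\epsilon n_v}\le CL$ for a small fixed $\epsilon$. For any fixed $\lambda>0$, Jensen's inequality yields

$$
\sum_v\pi_vr_v\,e^{\lambda n_v/L}=1+O(\ln L/L). \tag{9}
$$

We can now show that the bounded quantity $X_L=L^{-1}\ln Z_L$ is self-averaging. The closest published result known to us is that of Feng and Sidorov [10]. They count overlapping windows when the common expansion factor is a Pisot number, which reduces the problem to products of finite matrices. We use instead the idea of summing variances over doubling scales, due to Kesten and Hammersley for convolutions [11].

Equations (7) and (8) give

$$
Z_{2L}(\xi)\ge Z_L(\xi)\,{\sum_v}'\pi_v\,e^{-Cn_v}Z_L(\xi_v).
$$

Raise this to the power $-1/(2L)$ and use convexity. With $U_L=e^{-X_L}$,

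$$
U_{2L}(\xi)\le{\sum_v}'\pi_v\,e^{Cn_v/L}\sqrt{U_L(\xi)\,U_L(\xi_v)} . \tag{10}
$$

Since $X_L$ is bounded, the square root is at most

$$
\tfrac12U_L(\xi)+\tfrac12U_L(\xi_v)-c\,[X_L(\xi)-X_L(\xi_v)]^2 .
$$

Put $M_L=\sup_w\langle U_L\rangle_w$ and average Eq. (10) with $\langle\cdot\rangle_w$. By Eq. (9), dropping the factors $e^{Cn_v/L}$ costs $O(\ln L/L)$. Each of the first two terms then contributes at most $M_L/2$, the second because $\xi_v$ is distributed according to $\langle\cdot\rangle_{wv}$.

In the third term, $X_L(\xi)$ is constant on $I_v$ up to $O(1/L)$, since $I_v$ lies in a single interval $J$. Moreover $\langle(X_L-y)^2\rangle_{wv}\ge c\operatorname{Var}X_L$ for every constant $y$, where the variance refers to $\langle\cdot\rangle$. We obtain

$$
M_{2L}\le M_L-c\operatorname{Var}X_L+C\,\frac{\ln L}{L}. \tag{11}
$$

As $M_L$ is positive and bounded, the variances are summable along every doubling sequence. Thus $X_L-\langle X_L\rangle\to0$ almost surely along $L=2^{k/q}$, $k=1,2,\dots$, for every integer $q\ge1$. By the first line of Eq. (7), $X_L$ changes by only $O(1/q+1/L)$ between these points. Hence, almost surely,

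$$
X_L-\langle X_L\rangle\to0\qquad(L\to\infty). \tag{12}
$$

This identifies the exponent. Let $F(z)=\limsup_L\langle X_L\rangle$. On $G_L$ both $|s|$ and $-\ln b_s$ lie between $cL$ and $CL$, so $F$ is continuous and increases with slope bounded away from zero. To see that $F(0)<0$, define

$$
N_n(\sigma,z)=\Big\langle\sum_{|s|=n,\ x\in I_s}W_s^\sigma\Big\rangle,\qquad 0\le\sigma\le1 .
$$

Bounded distortion gives $N_{n+n'}\le CN_nN_{n'}$. By (i), $N_n(1,0)$ tends to zero, and hence does so exponentially. For $z=0$ this implies $\langle Z_L\rangle\le Ce^{-cL}$, and Jensen's inequality gives $F(0)<0$. We define $z_{\rm I}>0$ as the unique zero of $F$.

For $z<z_{\rm I}$, Eq. (12) shows that $Z_L$ almost surely decays exponentially. Every site has a descendant within $C$ levels that belongs to some $G_L$ with integer $L$. Therefore $\Sigma(z)\le C\sum_{L=1}^\infty Z_L<\infty$, and Eq. (6) gives $P_{\rm I}(t)=O(t^{-z})$.

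For $z>z_{\rm I}$ we bound $Y(t,\xi)=t^zQ(t)$ from below. Let $\hat b_v=\max_{I_v}b_v\le\beta$. The subtrees at the words $v$ are disjoint and $Q$ is nonincreasing, so Eq. (8) gives

$$
Y(t,\xi)\ge Z_L\,{\sum_v}'\pi_v\,e^{-Cn_v}\,Y(t\hat b_v,\xi_v).
$$

Put $\eta=\lambda/L\le1$ and $R(t)=\langle Y(t)^{-\eta}\rangle$. Use convexity once more, and then average over $\xi_v$, recalling that $Z_L$ varies by at most a factor $C$ on $I_v$. The result is

$$
R(t)\le\Big\langle{\sum_v}'\gamma_v\,R(t\hat b_v)\Big\rangle,\qquad
\gamma_v=C\pi_v\,e^{C\eta n_v-\lambda X_L}, \tag{13}
$$

with $C$ independent of $\lambda$ and $L$.

Let $L\to\infty$ along a sequence with $\langle X_L\rangle\to F(z)>0$. By the Cauchy–Schwarz inequality and Eqs. (9) and (12), $\limsup\langle\sum'_v\gamma_v\rangle\le Ce^{-\lambda F(z)}$. We can thus fix first $\lambda$ and then a large $L$ so that $\langle\sum'_v\gamma_v\rangle\le1/2$.

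For $t'\le1$ the root is slow, so $R(t')\le t'^{-\eta z}$. Also $\hat b_v\ge e^{-C(L+n_v)}$. By Eq. (9), the terms of Eq. (13) with $t\hat b_v\le1$ contribute at most a finite constant $K$ for all $t>1$. In the other terms $1<t\hat b_v\le\beta t$. Induction over the ranges $1<t\le\beta^{-k}$ now gives $R(t)\le2K$ for all $t>1$.

Consequently $Q(t)<t^{-z-\epsilon}$ has probability at most $2Kt^{-\eta\epsilon}$. The Borel–Cantelli lemma at $t=2^k$, monotonicity of $Q$ and Eq. (5) give $P_{\rm I}(t)\ge t^{-z-o(1)}$ almost surely. Letting $z\to z_{\rm I}$ from both sides proves the first limit in Eq. (1).

For the second limit, Eq. (4) and monotonicity of $P$ give

$$
\frac{P_{\rm I}(t)-P_{\rm I}(t')}{t'}\le p\,P(t)\le\frac2t\,P_{\rm I}(\lfloor t/2\rfloor),\qquad t'>t .
$$

Since $z_{\rm I}>0$, it suffices to take $t'=\lceil t^{1+\epsilon}\rceil$ and let $\epsilon\to0$. Finally, the walker descends directly from the root to $S(t)$ with probability at least $t^{-C}$. Hence $t^{-C}\le P(t)\le P_{\rm I}(t)\le\sum_s\rho_s$ for $t\ge2$, and dominated convergence applies to both limits. We have proved our main result:

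*Under constraints (i)–(iii), for any overlaps of the windows, Eq. (1) holds for almost every realization with one and the same $z_{\rm I}$. It also holds for the logarithmic averages $\langle\ln P_{\rm I}\rangle$ and $\langle\ln P\rangle$.*

---

We now turn to the value of the exponent. By submultiplicativity the limit $\Lambda(\sigma,z)=\lim_n n^{-1}\ln N_n(\sigma,z)$ exists, and $N_n\ge ce^{n\Lambda}$ uniformly in $\sigma$. Since $N_n=\int\mathcal L^n1\,dy$, bounded distortion shows that $e^\Lambda$ is the spectral radius of the transfer operator

$$
(\mathcal Lf)(y)=\sum_j|\varphi_j'(y)|\,\Big\langle\Big(\frac{A_j(y,\omega)}{B_j(y,\omega)^z}\Big)^{\!\sigma}\Big\rangle_{\rm marks}f(\varphi_j(y)).
$$

From now on we assume $\Lambda(0,z)>0$, which says that the mean number of sites per level grows exponentially. The function $\Lambda$ is continuous, strictly increasing in $z$ for $\sigma>0$, and positive for large $z$. Also $\Lambda(1,0)<0$. There is therefore a unique $z_0>0$ with

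$$
\min_{0\le\sigma\le1}\Lambda(\sigma,z_0)=0. \tag{14}
$$

For affine maps with $\sum_jr_j=2$ and factors depending only on $j$ and the mark, this is exactly the condition $\min_\sigma\langle(A/B^{z_0})^\sigma\rangle=1/2$ of Ref. [6], type $j$ having probability $r_j/2$.

For $z<z_0$ some $\sigma\in(0,1]$ gives $\langle\Sigma(z)^\sigma\rangle\le\sum_nN_n<\infty$. By Eq. (6), *we always have $z_{\rm I}\ge z_0$.*

To show that equality is typical, we let the windows slide. Assume that the $\varphi_j$ are increasing, that $r<1/2$, and that $0\in I_1$ and $1\in I_m$. Replace $\varphi_j$ by $\varphi_j+\theta_j$ for $1<j<m$, with $\theta$ in the box for which all windows stay in $[0,1]$. Call $\theta$ admissible if the assumptions made so far hold. For example, five affine windows of length $2/5$ with $\sum_j\sup A_j<1$ have an open set of admissible positions.

We combine the transversality method [12] with an embedded branching process, as used for independent factors [13]. If the words $u,u'$ have different first letters, then

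$$
\operatorname{vol}\{\theta:\ |\varphi_u(0)-\varphi_{u'}(0)|\le\delta\}\le C\delta . \tag{15}
$$

Indeed, if $u$ begins with a movable letter $j$, the derivative of the difference with respect to $\theta_j$ is at least $1-r/(1-r)>0$. The same applies with $u,u'$ exchanged. If the first letters are $1$ and $m$, the distance is at least $1-2r$.

Fix an admissible $\theta^0$ and $z>z_0(\theta^0)$. For each word of length $n$, round $\frac12\min\varphi_s'$ and $\frac12\hat W_s$ down to integer powers of $e$, called $d$ and $\kappa$. This sorts the words into $O(n^2)$ classes, which may depend on the marks. Let $N$ be the mean size of a class. Then

$$
ce^{n\Lambda(\sigma,z)}\le N_n(\sigma,z)\le C\sum_{\rm classes}Nd\kappa^\sigma .
$$

For large $n$ and every $\sigma\in[0,1]$, some class therefore has $(1-\sigma)\ln(Nd)+\sigma\ln(Nd\kappa)>0$. No line can then separate the points $(\ln(Nd),\ln(Nd\kappa))$ from the open positive quadrant, so a rational convex combination of them lies in it.

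Concatenate the classes in these proportions, each piece using the marks at its own position. Mean sizes and lower bounds multiply. We obtain a set of *blocks* of equal length, with mean size $N$, such that

$$
\varphi_s'\ge d,\qquad \hat W_s\ge\kappa,\qquad Nd>1,\qquad Nd\kappa>1 .
$$

Because of the factors $\frac12$, the same blocks satisfy these bounds for all $\theta$ in a neighborhood $V$ of $\theta^0$.

Let $H_k$ be $(Nd)^{-k}$ times the number of words $s$ made of $k$ successive blocks with $0\le x-\varphi_s(0)\le d^k$. These words are sites of the tree, and $\langle H_k\rangle=1$. The mean number of pairs of $k$-block words sharing exactly $l$ initial blocks is at most $CN^{2k-l}$. Such a pair is counted together on a set of $x$ of length at most $d^k$. Removing its common prefix and applying Eq. (15), this set is nonempty only for a volume $Cd^{k-l}$ of positions $\theta$. With $C$ now depending on the blocks,

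$$
\int_V\langle H_k^2\rangle\,d\theta\le C\sum_{l=0}^k(Nd)^{-l}\le C. \tag{16}
$$

By Fatou's lemma, $\liminf_k\langle H_k^2\rangle<\infty$ for almost every $\theta\in V$. The event $H_k\ge1/2$ has probability at least $1/(4\langle H_k^2\rangle)$, so with positive probability it occurs infinitely often. On it $\Sigma(z)\ge\frac12(Nd\kappa)^k$. Thus $\Sigma(z)$ diverges with positive probability, which for admissible $\theta$ forces $z_{\rm I}\le z$.

For each rational $z$, countably many such neighborhoods cover the admissible positions with $z_0<z$. We conclude:

*For almost every admissible position of the windows, $z_{\rm I}=z_0$, even when the tree contains no noise.*

The main numerical evidence for universality in Ref. [6] is that the spread of $\ln[t^zP(t)]$ over different maps saturates. A bounded spread also requires no independence. Take affine sliding windows with constant $A_j,B_j$ and no marks. Put $\kappa_j=A_j/B_j^z$, define $z$ by $\sum_jr_j\kappa_j=1$, and assume $\sum_jr_j\kappa_j^2<1$. For $\sum_jr_j=2$ this is the narrow-distribution condition of Ref. [6].

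Let $h_k(x)$ be the sum of $W_s$ over the sites of level $k$. Equation (15) gives $\int|I_{vu}\cap I_{vu'}|\,d\theta\le Cr_vr_ur_{u'}$ when $u,u'$ begin differently. Hence

$$
\int\langle h_k^2\rangle\,d\theta\le C\sum_{l\ge0}\Big(\sum_jr_j\kappa_j^2\Big)^l<\infty .
$$

The measures $h_k\,dx$ converge weakly to the self-similar measure with probabilities $r_j\kappa_j$. For almost every $\theta$ a subsequence of $h_k$ is bounded in $L^2$, so this measure has a density $g$. By self-similarity, $g(x)=\sum_sW_s\,g(x_s)$ almost everywhere, the sum being over the sites in any finite cut. The following use of such a density is in the spirit of Refs. [14].

Up to null sets, the zero set of $g$ is mapped into itself by every renormalization $x\mapsto x_s$. If it had positive measure, magnifying around a density point would give it full measure. Thus $g>0$ almost everywhere.

Now cut each branch at its first site in $S(t)$, and call the total weight $E_t$. Then $\langle E_t\rangle=1$ and $t^zQ(t)\ge cE_t$, while (i) gives $\langle t^zQ(t)\rangle\le C$. Splitting the equation for $g$ according to whether $g(x_s)$ exceeds a level $K$, we find

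$$
\Pr(E_t<\delta/K)\le\Pr(g<2\delta)+\langle g\,\mathbf 1_{g>K}\rangle/\delta .
$$

The right side is independent of $t$, and is small for small $\delta$ and then large $K$. Together with Eq. (5) and Markov's inequality this shows:

*For almost every admissible $\theta$ and every $\epsilon>0$ there is a $K$ such that, at each time $t\ge2$,*

$$
K^{-1}\le t^{z_{\rm I}}P_{\rm I}(t)\le K \tag{17}
$$

*outside a set of parameters of measure at most $\epsilon$. Here $z_{\rm I}=z$.*

Equation (14) does not give the exponent for every system of windows. Take the binary tree (3) with $B_j=\beta$ and two values $a\ne a'$ below $1/2$. In a first model let $A_1=A_3=a$ and $A_2=A_4=a'$. In a second let $A_1=A_2=a$ and $A_3=A_4=a'$. In both, the factors along a randomly chosen branch are independent and equal to $a$ or $a'$ with probability $1/2$, and $\Lambda$ is the same.

In the first model the area of level $n$ is $(a+a')^n$. In the second it is a product of $n$ factors $2a$ or $2a'$, selected by the binary digits of $x$. Equation (5) and the law of large numbers give, respectively,

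$$
z_{\rm I}=\frac{\ln(a+a')}{\ln\beta}=z_0,\qquad
z_{\rm I}=\frac{\ln(2\sqrt{aa'})}{\ln\beta}>z_0 . \tag{18}
$$

Each model has a universal exponent, but the distribution of scaling factors does not determine it. In the second model, parameters with unequal digit frequencies have other exponents, so Eq. (1) cannot be extended to every parameter value.

---

We finally discuss what this implies for Hamiltonian systems. A satellite island exists in a window of the parameter of its parent, and across this window it goes through a similar sequence of bifurcations [15]. Renormalization near a boundary circle has long been viewed as a chaotic dynamical system [16]. Equation (2) is a simple model with both features, in which coexisting substructures correspond to overlapping windows.

Different families governed by the same renormalization maps share the exponent. A reparametrization that preserves null sets does not affect Eq. (1). Neither do corrections that multiply the areas and escape rates by factors bounded above and below, since they change only the constants in Eqs. (4) and (5). The logarithmic average over a family, used numerically in Refs. [6,8], then measures the exponent of almost every individual member. Equation (18) shows that computing the exponent from measured distributions [8] needs a further hypothesis, such as a generic position of the windows.

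We have not proved the conjecture for Hamiltonian systems themselves, nor derived the value $1.57$. The Markov approximation, constraints (i)–(iii), and the description of renormalization by finitely many expanding maps of one parameter remain assumptions about those systems.

In conclusion, universality of the algebraic decay on a Markov tree does not depend on independent scaling factors or on an approximation of the dynamics. Expanding renormalization of a single parameter suffices, however strongly the branches are correlated. For typical window positions the exponent follows from Eq. (14). The natural next steps are to allow infinitely many windows and several expanding directions, and to construct the renormalization maps for the Hénon family.

---

[1] C. F. F. Karney, Physica D **8**, 360 (1983).

[2] B. V. Chirikov and D. L. Shepelyansky, Physica D **13**, 395 (1984); Phys. Rev. Lett. **82**, 528 (1999); M. Weiss, L. Hufnagel, and R. Ketzmerick, Phys. Rev. Lett. **89**, 239401 (2002).

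[3] J. D. Meiss, Chaos **25**, 097602 (2015).

[4] R. S. MacKay, J. D. Meiss, and I. C. Percival, Physica D **13**, 55 (1984).

[5] J. D. Meiss and E. Ott, Phys. Rev. Lett. **55**, 2741 (1985); Physica D **20**, 387 (1986).

[6] G. Cristadoro and R. Ketzmerick, Phys. Rev. Lett. **100**, 184101 (2008); arXiv:0801.2756.

[7] R. Ceder and O. Agam, Phys. Rev. E **87**, 012918 (2013).

[8] O. Alus, S. Fishman, and J. D. Meiss, Phys. Rev. E **90**, 062923 (2014); **96**, 032204 (2017).

[9] J. D. Meiss, Chaos **7**, 139 (1997).

[10] D.-J. Feng and N. Sidorov, Monatsh. Math. **162**, 41 (2011); arXiv:0902.0488.

[11] J. M. Hammersley, Ann. Probab. **2**, 652 (1974).

[12] M. Pollicott and K. Simon, Trans. Amer. Math. Soc. **347**, 967 (1995); Y. Peres and B. Solomyak, Math. Res. Lett. **3**, 231 (1996); K. Simon, B. Solomyak, and M. Urbański, Trans. Amer. Math. Soc. **353**, 5145 (2001).

[13] R. Lyons and R. Pemantle, Ann. Probab. **20**, 125 (1992).

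[14] R. D. Mauldin and K. Simon, Proc. Amer. Math. Soc. **126**, 2733 (1998); T. Kempton, Monatsh. Math. **171**, 189 (2013).

[15] J. D. Meiss, Phys. Rev. A **34**, 2375 (1986).

[16] I. I. Satija, Phys. Rev. Lett. **58**, 623 (1987).
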